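\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}

\title[Generic boundary wells in three dimensions]{Complete spectral asymptotics of the Neumann magnetic Laplacian for generic boundary wells in three dimensions}
\author{Claude}
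\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical Neumann magnetic Laplacian on a smooth bounded domain of $\R^3$ when the low-energy states live near the boundary. For an open and dense set of such fields, we expand each low-lying eigenvalue to all orders. Aafarani, Abou Alfa, H\'erau and Raymond obtained three terms when the field is transverse to the boundary at the bottom of the well. We remove this restriction. The tangent case is stable under perturbation and produces a series in $h^{1/6}$, with spectral gaps of order $h^{3/2}$. In the transverse case we prove a Bohr--Sommerfeld rule to all orders, uniformly for a number of eigenvalues of order $h^{-1}$.
\end{abstract}

\maketitle

\section{Motivation and main results}

\subsection{The operator}
Throughout, $\Omega\subset\R^3$ is a bounded connected open set with smooth boundary and outward unit normal $\mathbf n$. The potential $\A$ is smooth on $\overline\Omega$, and $\B=\nabla\times\A$ has no zero there. We write $\lambda_1(h)\leq\lambda_2(h)\leq\dots$ for the eigenvalues of the selfadjoint operator $\Lh$ defined by the form
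\[
\mathcal Q_h(\psi)=\int_\Omega|(-ih\nabla-\A)\psi|^2\,\dd x\,,\qquad\psi\in H^1(\Omega)\,.
\]
On $\partial\Omega$, the normal component of the field and the length of its tangential component are
\[
B_n=\B\cdot\mathbf n=\|\B\|\sin\theta\,,\qquad b=\|\B\|\cos\theta\,,\qquad |\theta|\leq\tfrac\pi2\,.
\]
We set $\hbar=h^{1/2}$ and $D=-i\partial$.

\subsection{Three model operators}
The facts quoted here about the first two models can be found in \cite{FH10,HM02,BDPR}.

Let $\mu(\xi)$ be the lowest eigenvalue of the de Gennes operator $D_T^2+(T-\xi)^2$ on $\R_+$, with Neumann condition. It tends to $+\infty$ as $\xi\to-\infty$ and to $1$ as $\xi\to+\infty$, and it has a unique minimum $\xi_0$, which is non-degenerate. We set $\Theta_0=\mu(\xi_0)\in(0,1)$ and $\delta_0=\frac12\mu''(\xi_0)$, and we denote by $u_0$ the normalized ground state at $\xi_0$.

For $0<|\theta|<\frac\pi2$, the Lu--Pan operator $\mathcal L_\theta=D_T^2+D_z^2+(T\cos\theta-z\sin\theta)^2$ on $\{T>0\}$, with Neumann condition, has essential spectrum starting at $1$ and a simple lowest eigenvalue $\mathbf e(\theta)<1$. We call $\mathbf e_2(\theta)$ its second min-max value. The function $\mathbf e$ is even, analytic and increasing on $(0,\frac\pi2)$, extends continuously with $\mathbf e(\frac\pi2)=1$, and satisfies
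\begin{equation}\label{eq.cusp}
\mathbf e(\theta)=\Theta_0+\sqrt{\delta_0}\,|\theta|+o(\theta)\quad\text{as }\theta\to0\,.
\end{equation}
The local energy on the boundary is $\beta=\|\B\|\,\mathbf e(\theta)$. We set $\beta_{\min}=\min_{\partial\Omega}\beta$ and $b_{\min}=\min_{\overline\Omega}\|\B\|$.

The third model is a tilted version of Montgomery's operator \cite{Mon}:
\[
\mathfrak M_\tau(\sigma)=D_X^2+\Big(\frac{X^2}{2}-\sigma\Big)^2+\tau X\quad\text{on }L^2(\R)\,.
\]
Its lowest eigenvalue is denoted by $\nu_\tau(\sigma)$.

\begin{proposition}\label{prop.Mont}
For every $\tau\in(-1,1)$, the function $\nu_\tau$ tends to $+\infty$ at $\pm\infty$ and has exactly one critical point $\sigma_\tau$. Moreover $\nu_\tau''(\sigma_\tau)>0$.
\end{proposition}

For $\tau=0$, the uniqueness and non-degeneracy of the minimum are due to Pan--Kwek \cite{PK} and Helffer \cite{H10}. Helffer's argument uses the parity of the potential, which is lost when $\tau\neq0$.

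\subsection{Context, known results and main theorems}
Lu and Pan \cite{LP00} proved that $\lambda_1(h)/h\to\min(b_{\min},\beta_{\min})$. We consider the boundary regime $\beta_{\min}<b_{\min}$. When $\|\B\|$ is constant, $\beta$ is minimal on the whole set $\Gamma=\{B_n=0\}$. A second term of order $h^{4/3}$ is then known \cite{HM04,HK23}, and the spectral gaps, of order $h^{5/3}$, are computed in \cite{HR24}.

When $\|\B\|$ varies, Raymond constructed quasimodes \cite{R10} and solved a toy model \cite{R12}, and Nasrallah \cite{Nas} found the leading term of eigenvalue sums. To our knowledge, the best result on individual eigenvalues is that of Aafarani, Abou Alfa, H\'erau and Raymond \cite{AAHR}. If $\beta$ has a unique minimum $x_0$, which is non-degenerate, and if $B_n(x_0)\neq0$, they prove that for each fixed $n$
\begin{equation}\label{eq.AAHR}
\lambda_n(h)=\beta_{\min}h+C_0h^{3/2}+\bigg(\frac{\sqrt{\det\mathrm{Hess}_{x_0}\beta}}{|B_n(x_0)|}\Big(n-\frac12\Big)+C_1\bigg)h^2+o(h^2)\,.
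\end{equation}

The hypothesis $B_n(x_0)\neq0$ excludes an open set of fields. Indeed, by \eqref{eq.cusp}, the graph of $\beta$ has a crease along $\Gamma$, and a minimum lying in the crease stays there under perturbation. Suppose that a minimum $x_0$ satisfies $B_n(x_0)=0$ and $\dd B_n(x_0)\neq0$. Near $x_0$, the set $\Gamma$ is a smooth curve on which $\beta=\Theta_0\|\B\|$. Let $\beta_\Gamma''$ be the second derivative of $\beta|_\Gamma$ at $x_0$ with respect to arc length. Minimality and \eqref{eq.cusp} give a number $\tau$ such that
\begin{equation}\label{eq.tau}
\Theta_0\,\dd\|\B\|=\tau\sqrt{\delta_0}\,\dd B_n\quad\text{on }T_{x_0}\partial\Omega\,,
\end{equation}
and they force $|\tau|\leq1$ and $\beta''_\Gamma\geq0$. Non-degeneracy means that these two inequalities are strict.

\begin{assumption}\label{hyp}
We have $\beta_{\min}<b_{\min}$, the minimum of $\beta$ is attained at a single point $x_0$, and one of the following holds.
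\begin{itemize}
\item \emph{Transverse case:} $B_n(x_0)\neq0$ and $\mathrm{Hess}_{x_0}\beta>0$.
\item \emph{Tangent case:} $B_n(x_0)=0$, $\dd B_n(x_0)\neq0$, $|\tau|<1$ and $\beta_\Gamma''>0$.
\end{itemize}
\end{assumption}

\begin{proposition}\label{prop.generic}
Fix $\Omega$. Each of the two cases defines an open set of potentials in $C^\infty(\overline\Omega,\R^3)$. Their union is dense in the set where $0<\beta_{\min}<b_{\min}$.
\end{proposition}

For instance, the field $(0,0,1+cx_1)$ in the unit ball is in the tangent case for every $c\in(0,1)$. In the tangent case, let $\varphi_0$ be the angle between $\B(x_0)$ and $\Gamma$, and set
\[
m=\sin^2\varphi_0+\delta_0\cos^2\varphi_0\,,\qquad\kappa=\sqrt{\delta_0m}\,|\dd B_n(x_0)|\,,\qquad d_0=\sqrt{\frac{\delta_0\,\nu_\tau''(\sigma_\tau)\,\beta_\Gamma''}{m}}\,.
\]

\begin{theorem}\label{thm.main}
Under Assumption \ref{hyp}, each $\lambda_n(h)$ is simple for small $h$ and has a complete asymptotic expansion as $h\to0$.
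\begin{enumerate}
\item[(i)] In the transverse case, $\lambda_n(h)\sim\sum_{j\geq2}c_{j,n}h^{j/2}$, and the first terms are those of \eqref{eq.AAHR}.
\item[(ii)] In the tangent case, there is $C_*\in\R$, independent of $n$, such that
\begin{equation}\label{eq.tangent}
\lambda_n(h)\sim\beta_{\min}h+\kappa^{2/3}\nu_\tau(\sigma_\tau)\,h^{4/3}+\Big(d_0\Big(n-\frac12\Big)+C_*\Big)h^{3/2}+\sum_{j\geq10}c_{j,n}h^{j/6}\,.
\end{equation}
\end{enumerate}
\end{theorem}

For $\tau=0$, the coefficient of $h^{4/3}$ has the form found in \cite{HM04,HK23} for fields of constant strength.

Part (i) follows from a statement that is uniform in $n$. In the transverse case, call $E\in(\beta_{\min},b_{\min})$ \emph{admissible} if, on the set $\{\beta\leq E\}$, we have $B_n\neq0$ and $\|\B\|\mathbf e_2(\theta)>E$, and $x_0$ is the only critical point of $\beta$. The admissible energies form a non-empty open interval with lower end $\beta_{\min}$. With $\dd S$ the surface measure, set
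\[
\mathcal I(E)=\frac1{2\pi}\int_{\{\beta\leq E\}}|B_n|\,\dd S\,.
\]

\begin{theorem}\label{thm.BS}
In the transverse case, let $E$ be admissible. There are smooth real functions $f_j$ on $[0,\mathcal I(E)]$, with $f_0=\mathcal I^{-1}$ and $f_0'>0$, such that, for every $N\geq1$,
\[
\lambda_n(h)=h\sum_{j=0}^{N-1}h^{j/2}f_j\Big(\big(n-\tfrac12\big)h\Big)+\OO(h^{1+N/2})\,,
\]
uniformly for $1\leq n\leq\mathcal I(E)/h$.
\end{theorem}

Since $f_0'(0)=\sqrt{\det\mathrm{Hess}_{x_0}\beta}/|B_n(x_0)|$, a Taylor expansion at $0$ gives Theorem \ref{thm.main}(i). Applying Theorem \ref{thm.BS} with a slightly larger energy, we see that all the eigenvalues below $Eh$ are simple for small $h$, that $\lambda_{n+1}-\lambda_n=f_0'(nh)h^2+\OO(h^{5/2})$, and that their number is $\mathcal I(E)h^{-1}+c(E)h^{-1/2}+\OO(1)$ for some constant $c(E)$.

\begin{remark}
We do not treat the non-generic configurations, such as $|\tau|=1$ or several minima. The expansion \eqref{eq.tangent} is proved for fixed $n$ only.
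\end{remark}

\subsection{Organization and strategy of the proofs}
Section \ref{sec.prelim} recalls the localization estimates and proves Proposition \ref{prop.generic}. Section \ref{sec.Mont} proves Proposition \ref{prop.Mont} by writing $\nu_\tau''$ as the integral of a product of two positive functions. These functions are modelled on the cost function used by Correggi and Rougerie \cite{CR} in surface superconductivity.

Section \ref{sec.tangent} treats the tangent case. The eigenfunctions live at distance $h^{1/2}$ from the boundary, $h^{1/3}$ from $\Gamma$, and $h^{1/4}$ from $x_0$ along $\Gamma$. These scales correspond to the de Gennes operator, to $\mathfrak M_\tau$, and to a harmonic oscillator. Similar hierarchies appear in \cite{DR,HR24}. We construct quasimodes to all orders. We then show that the rescaled eigenfunctions are precompact, which implies that the quasimodes miss no eigenvalue.

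Section \ref{sec.transverse} treats the transverse case. As in \cite{AAHR}, we view $\Lh$ as a pseudodifferential operator whose principal symbol is a Lu--Pan operator. In place of their second-order Grushin reduction, we construct an almost invariant subspace to all orders, in the spirit of \cite{NS}. The resulting effective operator is selfadjoint, and classical averaging gives its spectrum (compare \cite{HRo84}, and \cite{RVN} for planar magnetic wells).

\section{Localization, boundary coordinates and genericity}\label{sec.prelim}

\subsection{Localization estimates}
Let $t(x)=\mathrm{dist}(x,\partial\Omega)$. Let $W_h(x)$ be the value of $\beta$ at the nearest boundary point if $t(x)\leq2h^{3/8}$, and $\|\B(x)\|$ otherwise. We use two standard bounds (see \cite{HM02} and \cite[Chapters 8 and 9]{FH10}), in which $o(1)$ is independent of $\psi$:
\begin{align}
h^{-1}\mathcal Q_h(\psi)&\geq\int_\Omega(W_h-o(1))|\psi|^2\,\dd x\,,&&\psi\in H^1(\Omega)\,,\label{eq.lb}\\
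h^{-1}\mathcal Q_h(\psi)&\geq(b_{\min}-o(1))\|\psi\|^2\,,&&\psi\in H^1_0(\Omega)\,.\label{eq.lb0}
\end{align}
They imply the usual Agmon estimates. Let $E<b_{\min}$, let $\psi$ be a normalized eigenfunction with eigenvalue at most $Eh$, and set $e_\psi=|\psi|^2+h^{-1}|(-ih\nabla-\A)\psi|^2$. For some $c>0$, and for every fixed neighborhood $\mathcal V$ of $\{\beta\leq E\}$ in $\overline\Omega$, we have uniformly
\begin{equation}\label{eq.Agmon}
\int_\Omega e^{ct/\hbar}e_\psi\,\dd x\leq C\,,\qquad\int_{\Omega\setminus\mathcal V}e_\psi\,\dd x=\OO(h^\infty)\,.
\end{equation}

\subsection{Coordinates near the boundary}
Let $y=(y_1,y_2)$ be a chart on a disc of $\partial\Omega$. In the tubular coordinates $(y,t)$ the metric is $G_t(y)+\dd t^2$. After a change of gauge,
\[
\A\cdot\dd x=a(y)+t\alpha(y)+t^2\alpha'(y,t)\,,
\]
where the three $1$-forms have no $\dd t$ component. The Neumann condition is $\partial_t\psi=0$. We have $\dd a=\pm B_n\dd S$, and $a$ may be any primitive of this form. The form $\alpha$ has length $b$ and vanishes on the tangential part of $\B$. Where $b\neq0$, we choose an orthonormal frame $(\mathsf e_1,\mathsf e_2)$ of $\partial\Omega$ with $\alpha(\mathsf e_1)=b$ and $\alpha(\mathsf e_2)=0$. Finally, we set
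\[
\Pi_k=\hbar D_{y_k}-\hbar^{-1}a_k(y)\,,\qquad k=1,2\,.
\]
Cutoff functions are always taken independent of $t$ near $t=0$, so that they preserve the Neumann condition.

\subsection{Proof of Proposition \ref{prop.generic}}
The transverse case is clearly open. In the tangent case, take coordinates $(B_n,s)$ near $x_0$. By \eqref{eq.cusp} and $|\tau|<1$, we have $\beta(B_n,s)\geq\beta(0,s)+c|B_n|$ in a fixed neighborhood of $x_0$, uniformly for nearby potentials. The minima of the perturbed $\beta$ therefore lie on the perturbed curve $\Gamma$. On this curve $\beta=\Theta_0\|\B\|$ has a unique minimum, which is non-degenerate, and $\tau$ varies continuously.

For density, we add to $\A\cdot\dd x$ a form $\chi(t)(a_1+t\alpha_1)$, where $a_1,\alpha_1$ are $1$-forms on $\partial\Omega$ and $\chi=1$ near $0$. This changes $B_n\dd S$ by $\pm\dd a_1$ and $\alpha$ by $\alpha_1$. Exact $2$-forms take arbitrary values at any given point, so the parametric Sard theorem lets us assume that $0$ is a regular value of $B_n$.

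Let $x_0$ be a minimum of $\beta$. Where $\beta<b_{\min}$ we have $b>0$. There, $\beta=\Theta_0b$ if $B_n=0$, and otherwise a scaling gives
\[
\beta=\inf\mathrm{sp}\big(b^2D_T^2+B_n^2D_z^2+(T-z)^2\big)\,.
\]
Thus $\beta$ is non-decreasing in $|B_n|$, and $\partial_b\beta>0$ by the Feynman--Hellmann formula. Multiply $\alpha$ by $1+\epsilon|x-x_0|^2$. Then $x_0$ becomes the only minimum, and $\mathrm{Hess}_{x_0}\beta$, or $\beta_\Gamma''$ if $x_0\in\Gamma$, becomes positive. If $x_0\in\Gamma$, multiply also $B_n$ by $1+\epsilon$. This does not decrease $\beta$, leaves it unchanged on $\Gamma$, and divides $\tau$ by $1+\epsilon$. \qed

\section{The tilted Montgomery operator}\label{sec.Mont}

We prove Proposition \ref{prop.Mont}. Write $W=X^2/2-\sigma$ and $\nu=\nu_\tau$. Expanding $\|f'\pm Wf\|^2\geq0$ gives $D_X^2+W^2\geq\pm X$. The IMS formula, with a fixed partition of unity subordinate to the sets $\{\pm X>-1\}$, then yields
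\begin{equation}\label{eq.absX}
D_X^2+W^2\geq|X|-C\,,\quad\text{uniformly in }\sigma\,.
\end{equation}
Hence $\mathfrak M_\tau(\sigma)\geq\frac{1-|\tau|}{2}(W^2+|X|)-C$, and $\nu(\sigma)\to+\infty$ as $|\sigma|\to\infty$. It remains to show that $\nu''>0$ at every critical point.

Let $v>0$ be the normalized ground state. It is a Schwartz function depending smoothly on $\sigma$, and $\nu'=-2\int Wv^2$. Fix a critical point and set $F(X)=\int_{-\infty}^XWv^2$, so that $F(\pm\infty)=0$. We claim that
\begin{equation}\label{eq.cost}
2|F|<v^2\quad\text{on }\R\,.
\end{equation}
Set $w=v'+Wv$ and $\Phi=X^3/6-\sigma X$. The eigenvalue equation gives
\[
(e^{-\Phi}w)'=e^{-\Phi}\big((1+\tau)X-\nu\big)v\,.
\]
Let $X_*=\nu/(1+\tau)$. On $[X_*,\infty)$, the function $e^{-\Phi}w$ increases strictly to $0$, so it is negative. On $(-\infty,X_*]$ it decreases strictly. Since $\int vw=\int Wv^2=0$, the function $w$ has exactly one zero, and is positive before it and negative after it. Therefore
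\[
v(X)^2+2F(X)=2\int_{-\infty}^Xvw>0\,.
\]
The reflection $X\mapsto-X$ changes $\tau$ into $-\tau$ and $F(X)$ into $-F(-X)$. So we also have $v^2-2F>0$, which proves \eqref{eq.cost}.

At the critical point, $\dot v=\partial_\sigma v$ solves $(\mathfrak M_\tau(\sigma)-\nu)\dot v=2Wv$. It follows that $(v\dot v'-v'\dot v)'=-2Wv^2$, that is, $(\dot v/v)'=-2F/v^2$. An integration by parts, whose boundary terms vanish by \eqref{eq.cost}, gives
\[
\nu''=2-4\int F'\,\frac{\dot v}{v}=2-8\int\frac{F^2}{v^2}=2\int\frac{(v^2+2F)(v^2-2F)}{v^2}>0\,.
\]
This proves the proposition. \qed

From now on $\hat\nu=\nu_\tau(\sigma_\tau)$, and $v_0$ is the normalized ground state at $\sigma_\tau$.

\section{The tangent case}\label{sec.tangent}

Replacing $\A$ by $c\A$ turns $\lambda_n(h)$ into $c^2\lambda_n(h/c)$. Replacing $(\Omega,\A)$ by $(c\,\Omega,c\A(\cdot/c))$ turns it into $c^2\lambda_n(h/c^2)$. Formula \eqref{eq.tangent} is compatible with both operations, so we assume that $\|\B(x_0)\|=1$ and $\kappa=1$.

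\subsection{Adapted coordinates}
Give $T_{x_0}\partial\Omega$ the scalar product for which $(\sqrt{\delta_0}\,\mathsf e_1,\mathsf e_2)$ is orthonormal. Its area element is $\delta_0^{-1/2}\dd S$. For this scalar product, $\sqrt{\delta_0}\,\dd B_n$ has length $\kappa=1$, and the Euclidean unit tangent to $\Gamma$ has squared length $m/\delta_0$.

Take $r'=\sqrt{\delta_0}B_n$, and a function $s$ vanishing at $x_0$ such that $(\dd r',\dd s)$ is orthonormal there. After changing the sign of $s$ if necessary, $\dd a=r'k(r',s)\,\dd r'\wedge\dd s$ with $k(0)=1$. Set
\[
r=r'\Big(2\int_0^1\ell\,k(\ell r',s)\,\dd\ell\Big)^{1/2}\,.
\]
In the chart $y=(r,s)$ we may take $a=\frac12r^2\dd s$, so that
\[
\Pi_1=\hbar D_r\,,\qquad\Pi_2=\hbar D_s-\frac{r^2}{2\hbar}\,.
\]
The vector fields $L_j=b^{-1/2}\mathsf e_j$ satisfy
\begin{equation}\label{eq.metric}
\delta_0|L_1(0)\cdot\zeta|^2+|L_2(0)\cdot\zeta|^2=|\zeta|^2\,,\qquad\zeta\in\mathbb C^2\,.
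\end{equation}
Since $b=\|\B\|+\OO(r^2)$, relation \eqref{eq.tau} gives
\begin{equation}\label{eq.V}
V:=\Theta_0(1-b^{-1})=\tau r+\omega^2s^2+\OO(r^2+|rs|+|s|^3)\,,\qquad\omega^2=\frac{\delta_0\beta_\Gamma''}{2m}\,.
\end{equation}
The function $\Theta_0(b-1)$ has the same expansion.

Prescribing $\dd\Phi$ along $\{r=0\}$, choose a real function $\Phi(y)$ such that $\ell_1=L_1\Phi-\xi_0$ and $\ell_2=L_2\Phi$ vanish for $r=0$. We introduce the symmetric operators
\begin{equation}\label{eq.P}
P_j=\sum_kL_j^k\,\Pi_k-\frac{i\hbar}2\operatorname{div}L_j+\ell_j\,.
\end{equation}
With a function $\psi$ supported in the chart we associate $\phi(y,T)$, defined by
\[
T=\sqrt{b(y)}\;t/\hbar\,,\qquad\psi=\hbar^{-1/2}(b\det G_0)^{-1/4}e^{i\Phi/\hbar}\phi\,.
\]
The boundary condition becomes $\partial_T\phi=0$, and $|\psi|^2\dd x=b^{-1}(1+\OO(\hbar T))|\phi|^2\dd y\,\dd T$. Set
\[
Z_0=1\,,\quad Z_1=P_1+\xi_0-T\,,\quad Z_2=P_2\,,\quad Z_3=D_T\,,\qquad q(\phi)=\sum_{j=1}^3\|Z_j\phi\|^2\,,
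\]
with norms in $L^2(\dd y\,\dd T)$. Call a function \emph{regular} if it is a polynomial in $(T,\hbar)$ whose coefficients are smooth functions of $(y,\hbar T)$. The components of $\hbar^{-1}b^{-1/2}(-ih\nabla-\A)$ along $\mathsf e_1,\mathsf e_2,\partial_t$ become $Z_1,Z_2,Z_3$, up to terms $\hbar(cD_T+c')$ with $c,c'$ regular. Also $G_t=G_0+\OO(\hbar T)$. Hence
\begin{equation}\label{eq.form}
h^{-1}\mathcal Q_h(\psi,\psi')=q(\phi,\phi')+\hbar\sum_{j,k=0}^3\langle c_{jk}Z_j\phi,Z_k\phi'\rangle\,,
\end{equation}
and $h^{-1}\Lh$ acts on $\phi$ as
\begin{equation}\label{eq.H}
\mathcal H=b\,(Z_1^2+Z_2^2+Z_3^2)+\hbar\sum_{j,k=0}^3c'_{jk}Z_jZ_k\,,
\end{equation}
where the $c_{jk}$ and $c'_{jk}$ are regular.

\subsection{Quasimodes}
Let $\eps=h^{1/12}$, so that $\hbar=\eps^6$. We use the unitary rescaling
\[
(\mathcal U\phi)(X,Y,T)=\eps^{7/2}e^{-i\sigma_\tau Y/\eps}\phi(\eps^4X,\eps^3Y,T)\,.
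\]
It transforms $r,s,\Pi_1,\Pi_2$ into
\begin{equation}\label{eq.scal}
\eps^4X\,,\qquad\eps^3Y\,,\qquad\eps^2D_X\,,\qquad\eps^2\big(\sigma_\tau+\eps D_Y-X^2/2\big)\,.
\end{equation}
Let $g_1,g_2,\dots$ be the orthonormal eigenbasis of $\frac12\nu_\tau''(\sigma_\tau)D_Y^2+\omega^2Y^2$. The eigenvalue of $g_n$ is $d_0(n-\frac12)$.

\begin{proposition}\label{prop.quasi}
For each $n\geq1$ there is a real formal series in $\eps^2$,
\[
\Lambda_n=\Theta_0+\hat\nu\eps^4+\big(d_0(n-\tfrac12)+C_*\big)\eps^6+\cdots\,,
\]
with the following property. For each $N$, let $\Lambda_n^N$ be its truncation at order $N$. There is a normalized $\Psi_n^N\in\mathrm{Dom}\,\Lh$, supported near $x_0$, such that
\[
\|(h^{-1}\Lh-\Lambda_n^N)\Psi^N_n\|=\OO(\eps^N)\,,
\]
and the rescaled function associated with $\Psi_n^N$ converges in $L^2$ to $u_0(T)v_0(X)g_n(Y)$.
\end{proposition}

\begin{proof}
We apply the following formal reduction three times. Let $K_0$ be a de Gennes operator, a tilted Montgomery operator or a harmonic oscillator, and let $(k_0,J_0)$ be a normalized eigenpair. For every Schwartz function $F\perp J_0$, the equation $(K_0-k_0)J=F$ has a unique Schwartz solution orthogonal to $J_0$ (with Neumann condition in the first case). Let $\mathscr A$ be the algebra of differential operators with polynomial coefficients in some further variables. Let $K=\sum\eps^jK_j$, where the $K_j$ are differential operators with polynomial coefficients in all the variables. Then there are unique series $J=\sum\eps^jJ_j$ and $k=\sum\eps^jk_j$, with $k_j\in\mathscr A$, $J_j\in\Sch\otimes\mathscr A$ and $J_j\perp J_0$ for $j\geq1$, such that $KJ=Jk$. They are given by
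\[
k_j=\sum_{i=1}^j\langle K_iJ_{j-i},J_0\rangle\,,\qquad(K_0-k_0)J_j=\sum_{i=1}^j(J_{j-i}k_i-K_iJ_{j-i})\,.
\]

\emph{Reduction in $T$.} Let $K$ be the Taylor series of $\mathcal U\mathcal H\mathcal U^{-1}$, so that $K_0=D_T^2+(T-\xi_0)^2$, and take $J_0=u_0$. The operators $P_j$, $b-1$ and $\hbar$ have orders $2$, $4$ and $6$ in $\eps$. By \eqref{eq.H},
\[
K=b\,\big(K_0+2(\xi_0-T)P_1+P_1^2+P_2^2\big)+\hbar R_0+\OO(\eps^8)\,,
\]
where $R_0$ acts on $T$ only. By uniqueness, we may run the recursion after grouping the terms according to these orders. The term of order $2$ in $k$ is $\mu'(\xi_0)P_1=0$. By the second-order perturbation formula for $\mu$, the term of order $4$ is $\delta_0P_1^2+P_2^2+\Theta_0(b-1)$. The term of order $6$ is a non-commutative polynomial in $P_1,P_2,b-1,\hbar$ with constant coefficients.

By \eqref{eq.P} and \eqref{eq.scal}, $P_j=\sum_kL_j^k(0)\Pi_k+\eps^4c_jX+\OO(\eps^5)$ for some constants $c_j$. Using \eqref{eq.metric} and \eqref{eq.V}, we obtain
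\[
K':=\eps^{-4}(k-\Theta_0)=\mathfrak M_\tau(\sigma_\tau+\eps D_Y)+\eps^2(\omega^2Y^2+R_1)+\OO(\eps^3)\,,
\]
where $R_1$ acts on $X$ only.

\emph{Reduction in $X$.} Apply the recursion to $K'$, with the eigenpair $(\hat\nu,v_0)$. Since $\nu_\tau'(\sigma_\tau)=0$, we get $K'J'=J'k'$ with
\[
K'':=\eps^{-2}(k'-\hat\nu)=\tfrac12\nu_\tau''(\sigma_\tau)D_Y^2+\omega^2Y^2+C_*+\OO(\eps)\,,\qquad C_*=\langle R_1v_0,v_0\rangle\,.
\]

\emph{Reduction in $Y$.} Apply the recursion to $K''$, with the eigenfunction $g_n$ and $\mathscr A=\mathbb C$. This gives $J''$ and a scalar series $k''$. Then $JJ'J''=u_0v_0g_n+\OO(\eps)$ is a formal eigenfunction of $K$ with Schwartz coefficients, and its eigenvalue is $\Lambda_n=\Theta_0+\hat\nu\eps^4+\eps^6k''$.

We truncate this series, return to the original variables, and multiply by a fixed cutoff near $x_0$. The Taylor remainders are powers of $\eps$ times functions of polynomial growth, so we obtain the announced quasimodes. The coefficients of $\Lambda_n$ are real because $\Lh$ is selfadjoint. Finally, the operators \eqref{eq.scal} and $\hbar$ are invariant under $(\eps,Y)\mapsto(-\eps,-Y)$. By uniqueness, so are $k$, $k'$ and $k''$. Hence $\Lambda_n$ is even in $\eps$.
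\end{proof}

The numbers $\Lambda_1^N,\dots,\Lambda_n^N$ are separated by gaps of order $\eps^6$. The spectral theorem therefore gives
\begin{equation}\label{eq.ub}
h^{-1}\lambda_n(h)\leq\Lambda_n^N+\OO(\eps^N)\,,\qquad N\geq7\,.
\end{equation}

\subsection{Commutator and coercivity estimates}
Fix $\eta>0$ with $(1-\eta)^2>|\tau|$. We modify $L_j$ and $\ell_j$ outside a neighborhood of $0$, and extend them to $\R^2$, in such a way that $|\ell_j|\leq C|r|$, that $L_j=L_j(0)$ and $\ell_j=0$ outside a compact set, and that $L_j$ is uniformly close to $L_j(0)$. By \eqref{eq.metric} we can arrange that
\begin{equation}\label{eq.ell}
\delta_0|L_1(y)\cdot\zeta|^2+|L_2(y)\cdot\zeta|^2\geq(1-\eta)|\zeta|^2\quad\text{for all }y\in\R^2\,.
\end{equation}
The field $L_1$ is complete, so $P_1$ is essentially selfadjoint. In the rest of this section, $\Sch$ is the Schwartz class of $\R^2\times[0,\infty)$ and $\|\Pi u\|^2=\|\Pi_1u\|^2+\|\Pi_2u\|^2$. Since $[\Pi_1,\Pi_2]=ir$, a direct computation gives
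\begin{equation}\label{eq.comm}
[P_1,P_2]=i\mathsf m+\hbar(c_1P_1+c_2P_2+c_0)\,,\qquad\mathsf m=r\det(L_j^k)\,,
\end{equation}
where the functions $c_j(y)$ are uniformly bounded and $\mathsf m$ is Lipschitz.

\begin{lemma}\label{lem.comm}
Let $f(p)$ be a linear combination of $1$ and of functions $(p-\zeta)^{-1}$ with $\zeta\notin\R$. Then $f(P_1)$ preserves $\Sch$. For every Lipschitz function $\chi(y)$ and every $\varphi\in\Sch$,
\begin{gather}
\|[f(P_1),\chi]\varphi\|\leq C\hbar\|\nabla\chi\|_\infty\|\varphi\|\,,\label{eq.c1}\\
\|[f(P_1),P_2]\varphi-if'(P_1)\mathsf m\varphi\|\leq C\hbar\big(\|\varphi\|+\|r\varphi\|+\|P_2\varphi\|\big)\,.\label{eq.c2}
\end{gather}
\end{lemma}

\begin{proof}
It is enough to consider $R=(P_1-\zeta)^{-1}$. The group $e^{i\lambda P_1}$ is composition with the flow of $\hbar L_1$, multiplied by a Jacobian factor and a phase. Each orbit spends a bounded time in the set where $L_1\neq L_1(0)$. So, for fixed $h$, the group acts on $\Sch$ with bounds polynomial in $\lambda$, and its Laplace transform $R$ preserves $\Sch$.

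Estimate \eqref{eq.c1} follows from $[R,\chi]=i\hbar R(L_1\chi)R$. By \eqref{eq.comm} and \eqref{eq.c1},
\[
[R,P_2]\varphi=-R[P_1,P_2]R\varphi=-iR^2\mathsf m\varphi+\OO(\hbar)\big(\|\varphi\|+\|P_2R\varphi\|\big)\,.
\]
For small $\hbar$, this identity first gives $\|P_2R\varphi\|\leq C(\|\varphi\|+\|r\varphi\|+\|P_2\varphi\|)$, and then \eqref{eq.c2}.
\end{proof}

We split $\mathcal E(\varphi):=q(\varphi)-\Theta_0\|\varphi\|^2$ as
\[
\mathcal E(\varphi)=\mathcal G(\varphi)+\|P_2\varphi\|^2\,,\qquad\mathcal G(\varphi)=\|D_T\varphi\|^2+\|(P_1+\xi_0-T)\varphi\|^2-\Theta_0\|\varphi\|^2\,.
\]
In a spectral representation of $P_1$, the form $\mathcal G$ is a direct integral of de Gennes forms. Thus, with $\gamma(p)=p^2/(1+p^2)$,
\begin{equation}\label{eq.G}
\mathcal G(\varphi)\geq\big\langle(\mu(\xi_0+P_1)-\Theta_0)\varphi,\varphi\big\rangle\geq c\,\langle\gamma(P_1)\varphi,\varphi\rangle\,.
\end{equation}
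We shall use the weight
\[
\rho=\min\big\{1,(r^2+s^4+\hbar^{4/3})^{1/4}\big\}\,,\qquad|\nabla\rho|\leq C\hbar^{-1/3}\,.
\]

\begin{lemma}\label{lem.coer}
There is $\epsilon_0>0$ such that, for small $h$ and all $\varphi\in\Sch$ supported in $\{|y|\leq\epsilon_0\}$,
\[
\mathcal E(\varphi)+\langle V\varphi,\varphi\rangle\geq c\big(\mathcal E(\varphi)+\|\rho\varphi\|^2\big)-C\hbar^{2/3}\|\varphi\|^2\,.
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $\epsilon_0$. Choose $M$ so large that
\[
\mu(\xi_0+p)-\Theta_0\geq(1-\eta)\,\delta_0\,\frac{p^2}{1+M^2p^2}\quad\text{on }\R\,,
\]
and set $u=(1+iMP_1)^{-1}\varphi$. Then $(1-\eta)\delta_0\|P_1u\|^2\leq\mathcal G(\varphi)$. With $e=\|r\varphi\|+\hbar\|\varphi\|$, Lemma \ref{lem.comm} gives $\|ru\|\leq Ce$ and $\|P_2u\|\leq(1+C\hbar)\|P_2\varphi\|+Ce$. From \eqref{eq.P} and \eqref{eq.ell} we deduce that
\[
(1-\eta)\|\Pi u\|\leq\mathcal E(\varphi)^{1/2}+Ce\,.
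\]
After a Fourier transform in $s$ and the scaling $r=\hbar^{2/3}X$, inequality \eqref{eq.absX} gives
\[
\||r|^{1/2}u\|\leq\|\Pi u\|+C\hbar^{1/3}\|u\|\,.
\]
Since $\varphi=u+iMP_1u$ is supported in $\{|r|\leq\epsilon_0\}$, we also have
\[
\||r|^{1/2}\varphi\|\leq\||r|^{1/2}u\|+M\epsilon_0^{1/2}\|P_1u\|\,,\qquad\|r\varphi\|\leq\epsilon_0^{1/2}\||r|^{1/2}\varphi\|\,.
\]
Combining these inequalities,
\[
(1-C\epsilon_0^{1/2})\||r|^{1/2}\varphi\|\leq\big((1-\eta)^{-1}+C\epsilon_0^{1/2}\big)\mathcal E(\varphi)^{1/2}+C\hbar^{1/3}\|\varphi\|\,.
\]
Fix $k$ with $|\tau|<k<(1-\eta)^2$. For small $\epsilon_0$ we get $\mathcal E(\varphi)\geq k\langle|r|\varphi,\varphi\rangle-C\hbar^{2/3}\|\varphi\|^2$. By \eqref{eq.V}, $V\geq-(|\tau|+C\epsilon_0)|r|+cs^2$ on the support of $\varphi$, and the lemma follows.
\end{proof}

\subsection{Compactness of the rescaled eigenfunctions}
Fix $n$, and let $\psi$ be a normalized eigenfunction with eigenvalue $h\Lambda\leq\lambda_n(h)$. By \eqref{eq.ub},
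\begin{equation}\label{eq.Lub}
\Lambda\leq\Theta_0+\hat\nu\hbar^{2/3}+C\hbar\,.
\end{equation}
Let $\chi$ be a fixed cutoff, equal to $1$ near $x_0$ and supported in $\{|y|<\epsilon_0\}$. Let $\phi\in\Sch$ be the function associated with $\chi\psi$. By \eqref{eq.Agmon}, $(1-\chi)\psi$ and $[\Lh,\chi]\psi$ are $\OO(h^\infty)$. Moreover $\|T^kZ_j\phi\|=\OO(1)$ for all $j,k$, and $\langle b^{-1}\phi,\phi\rangle=1+\OO(\hbar)$.

We use \eqref{eq.form} and let the powers of $T$ fall on $\phi$. With $\|\varphi\|_1^2=\mathcal E(\varphi)+\|\varphi\|^2$, the eigenvalue equation gives
\begin{equation}\label{eq.weak}
\mathcal E(\phi,\varphi)+\langle V\phi,\varphi\rangle=(\Lambda-\Theta_0)\langle b^{-1}\phi,\varphi\rangle+\OO(\hbar)\|\varphi\|_1\quad\text{for all }\varphi\in\Sch\,.
\end{equation}
No support condition on $\varphi$ is needed, since only its values near the support of $\phi$ matter.

\begin{lemma}\label{lem.moments}
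Let $S=\gamma(P_1)$. We have $|\Lambda-\Theta_0|+\mathcal E(\phi)\leq C\hbar^{2/3}$ and
\[
\mathcal E(\rho\phi)+\|\rho^2\phi\|^2+\|S\phi\|^2\leq C\hbar^{4/3}\,.
\]
In particular, $\|r\phi\|+\|V\phi\|\leq C\hbar^{2/3}$.
\end{lemma}

\begin{proof}
Take $\varphi=\phi$ in \eqref{eq.weak}. Lemma \ref{lem.coer} and \eqref{eq.Lub} give the first bound, together with $\|\rho\phi\|\leq C\hbar^{1/3}$.

Next take $\varphi=\rho^2\phi$. The IMS formula gives
\[
\operatorname{Re}\mathcal E(\phi,\rho^2\phi)=\mathcal E(\rho\phi)-\hbar^2\sum_j\|(L_j\rho)\phi\|^2=\mathcal E(\rho\phi)+\OO(\hbar^{4/3})\,,
\]
and $\|\rho^2\phi\|_1\leq C\|\rho\phi\|_1$. By Lemma \ref{lem.coer},
\[
\mathcal E(\rho\phi)+\|\rho^2\phi\|^2\leq C\hbar^{4/3}+C\hbar\,\mathcal E(\rho\phi)^{1/2}\,.
\]
This proves the bounds on $\mathcal E(\rho\phi)$ and $\rho^2\phi$, and hence those on $r\phi$ and $V\phi$.

Finally take $\varphi=S\phi$. The direct integral decomposition gives $\mathcal G(\phi,S\phi)\geq c\|S\phi\|^2$ and $\mathcal G(S\phi)\leq\mathcal G(\phi)$. By \eqref{eq.G} we have $\|S^{1/2}\phi\|\leq C\hbar^{1/3}$, and by \eqref{eq.c2}
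\begin{equation}\label{eq.P2S}
P_2S\phi=SP_2\phi-i\gamma'(P_1)\mathsf m\phi+\OO(\hbar)\,.
\end{equation}
In particular $\|S\phi\|_1\leq C\hbar^{1/3}$. Since $|\gamma'|\leq2\gamma^{1/2}$, formula \eqref{eq.P2S} also gives
\[
\operatorname{Re}\langle P_2\phi,P_2S\phi\rangle\geq\|S^{1/2}P_2\phi\|^2-2\|S^{1/2}P_2\phi\|\,\|\mathsf m\phi\|-C\hbar\|P_2\phi\|\geq-C\hbar^{4/3}\,.
\]
Therefore \eqref{eq.weak} yields $c\|S\phi\|^2\leq C\hbar^{2/3}\|S\phi\|+C\hbar^{4/3}$.
\end{proof}

\begin{lemma}\label{lem.key}
The function $\tilde\phi=(1-S)\phi=(1+P_1^2)^{-1}\phi$ satisfies
\[
\|\Pi\tilde\phi\|^2+\tau\langle r\tilde\phi,\tilde\phi\rangle-\hat\nu\hbar^{2/3}\|\tilde\phi\|^2+c\|s\phi\|^2\leq C\hbar\,.
\]
\end{lemma}

\begin{proof}
We have $\mu(\xi_0+p)-\Theta_0\geq\delta_0p^2(1+p^2)^{-2}-C\gamma(p)^{3/2}$ on $\R$, and
\[
\langle S^{3/2}\phi,\phi\rangle\leq\|S\phi\|\,\|S^{1/2}\phi\|\leq C\hbar\,.
\]
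By \eqref{eq.P2S}, $P_2\tilde\phi=(1-S)P_2\phi+\OO(\hbar^{2/3})$, while $\|P_2\phi\|\leq C\hbar^{1/3}$. Hence
\begin{equation}\label{eq.k1}
\delta_0\|P_1\tilde\phi\|^2+\|P_2\tilde\phi\|^2\leq\mathcal E(\phi)+C\hbar\,.
\end{equation}

We now freeze the coefficients. By \eqref{eq.c1}, $\|r\tilde\phi\|\leq C\hbar^{2/3}$, and the commutators of $\rho$ with $S$ and with $P_1(1+P_1^2)^{-1}$ are $\OO(\hbar^{2/3})$. The same holds for $[P_2,\rho]$. Using \eqref{eq.G} and Lemma \ref{lem.moments}, we get
\[
\|\rho P_1\tilde\phi\|+\|\rho P_2\tilde\phi\|\leq C\mathcal E(\rho\phi)^{1/2}+C\hbar^{2/3}\leq C\hbar^{2/3}\,.
\]
Let $\mathsf L=(L_j^k)$. We have $|\mathsf L(y)^{-1}-\mathsf L(0)^{-1}|\leq C\rho$ on $\R^2$, so \eqref{eq.P} gives $\Pi\tilde\phi=\mathsf L(0)^{-1}P\tilde\phi+\OO(\hbar^{2/3})$. With \eqref{eq.metric} and \eqref{eq.k1}, this shows that $\|\Pi\tilde\phi\|^2\leq\mathcal E(\phi)+C\hbar$.

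Next, $V\geq\tau r+cs^2-Cr^2$ on the support of $\phi$. By Lemma \ref{lem.moments},
\[
\langle V\phi,\phi\rangle\geq\tau\langle r\tilde\phi,\tilde\phi\rangle+c\|s\phi\|^2-C\hbar^{4/3}\,,\qquad\|\tilde\phi\|^2=1+\OO(\hbar^{2/3})\,.
\]
It remains to use $\mathcal E(\phi)+\langle V\phi,\phi\rangle\leq\hat\nu\hbar^{2/3}+C\hbar$, which follows from \eqref{eq.weak} and \eqref{eq.Lub}.
\end{proof}

\begin{proposition}\label{prop.compact}
Every sequence $h\to0$ has a subsequence along which $\mathcal U\phi$ converges in $L^2$ to $u_0(T)v_0(X)g(Y)$, for some $g\in L^2(\R)$.
\end{proposition}

\begin{proof}
Let $F(\varsigma)$ be the Fourier transform of $\mathcal U\tilde\phi$ with respect to $Y$. By \eqref{eq.scal}, Lemma \ref{lem.key} reads
\[
\eps^{-2}\int_\R\big\langle(\mathfrak M_\tau(\sigma_\tau+\eps\varsigma)-\hat\nu)F(\varsigma),F(\varsigma)\big\rangle\,\dd\varsigma+c\|Y\mathcal U\phi\|^2\leq C\,.
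\]
Proposition \ref{prop.Mont} gives $\nu_\tau(\sigma)-\hat\nu\geq c\min\{1,(\sigma-\sigma_\tau)^2\}$. So both terms are bounded, and
\[
\int_{|\varsigma|>R}\|F(\varsigma)\|^2\dd\varsigma\leq C(R^{-2}+\eps^2)\,.
\]
For $|\varsigma|\leq R$, the operator $\mathfrak M_\tau(\sigma_\tau+\eps\varsigma)$ has a uniform gap above its ground state, which tends to $v_0$. Hence $\mathcal U\tilde\phi$ differs by $o(1)$ from its projection onto $v_0$ in the variable $X$. So does $\mathcal U\phi$, because $\|\phi-\tilde\phi\|\to0$.

In the same way, $\mathcal G(\phi)\to0$ forces $\phi$ to concentrate at $p=0$ in the spectral representation of $P_1$, and to differ by $o(1)$ from its projection onto $u_0$ in the variable $T$.

Thus $\mathcal U\phi=u_0v_0g_h+o(1)$, where $g_h$ is the partial scalar product of $\mathcal U\phi$ with $u_0v_0$. Along a sequence $h\to0$, the functions $g_h$ and their Fourier transforms are bounded and tight in $L^2(\R)$. The Riesz--Kolmogorov theorem concludes the proof.
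\end{proof}

\subsection{End of the proof of Theorem \ref{thm.main}(ii)}
Fix $n$ and $N\geq7$. Let $\psi_1,\dots,\psi_n$ be orthonormal eigenfunctions for $\lambda_1(h),\dots,\lambda_n(h)$. From any sequence $h\to0$, extract a subsequence along which the rescaled $\psi_j$ converge to $u_0v_0g^{(j)}$.

The functions $g^{(1)},\dots,g^{(n)}$ are orthonormal, so they do not all lie in the span of $g_1,\dots,g_{n-1}$. Hence there are $j\leq n\leq k$ such that $\langle\psi_j,\Psi_k^N\rangle\to\langle g^{(j)},g_k\rangle\neq0$. By selfadjointness,
\[
(h^{-1}\lambda_j(h)-\Lambda_k^N)\langle\psi_j,\Psi_k^N\rangle=\OO(\eps^N)\,.
\]
Along the subsequence we therefore have
\[
h^{-1}\lambda_n(h)\geq h^{-1}\lambda_j(h)=\Lambda_k^N+\OO(\eps^N)\geq\Lambda_n^N-\OO(\eps^N)\,.
\]
Since the initial sequence was arbitrary, \eqref{eq.ub} gives $h^{-1}\lambda_n(h)=\Lambda_n^N+\OO(\eps^N)$. This is \eqref{eq.tangent}, and simplicity follows from $d_0>0$. \qed

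\section{The transverse case}\label{sec.transverse}

Fix admissible energies $E<E'<E''$, and set $\mathcal K=\{\beta\leq E'\}$ and $\mathcal D=\{\beta<E''\}$. We use the standard Weyl calculus \cite{Z}, which applies without change to symbols with values in a Hilbert space.

\subsection{A pseudodifferential operator with operator symbol}
The form $\dd a$ is symplectic on $\mathcal D$. By the isochore Morse lemma \cite{CV}, there are Darboux coordinates near $x_0$ in which $\beta$ is a smooth function of $|y|^2$. Since $\beta$ has no other critical point in $\mathcal D$, action-angle variables extend these coordinates to all of $\mathcal D$. We thus identify $\mathcal D$ with a disc of $\R^2$ on which
\[
a=y_1\dd y_2\,,\qquad\beta=f_0(|y|^2/2)\,,\qquad f_0=\mathcal I^{-1}\,,\quad f_0'>0\,.
\]
Set $t=\hbar T$ and $\psi=\hbar^{-1/2}(\det G_0)^{-1/4}\phi$. Then $|\psi|^2\dd x=\varpi(y,\hbar T)|\phi|^2\dd y\,\dd T$, with $\varpi(y,0)=1$. The operator $h^{-1}\Lh$ becomes
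\[
\mathcal H=D_T^2+\sum_{j,k}G_0^{jk}(y)\big(\Pi_j-T\alpha_j(y)\big)\big(\Pi_k-T\alpha_k(y)\big)+\hbar\mathcal R\,,
\]
where $\mathcal R$ is a polynomial in $(\hbar,T,D_T,\Pi_1,\Pi_2)$ whose coefficients are smooth functions of $(y,\hbar T)$.

We have $[\Pi_1,\Pi_2]=i$. The operators $y_1+\hbar\Pi_2$ and $y_2-\hbar\Pi_1$ commute with $\Pi_1$ and $\Pi_2$, and their own commutator is $-ih$. So a metaplectic transformation identifies $L^2(\R^2_y)$ with $L^2(\R_u\times\R_z)$ in such a way that
\[
\Pi_1=z\,,\qquad\Pi_2=D_z\,,\qquad y_1=hD_u-\hbar D_z\,,\qquad y_2=u+\hbar z\,.
\]
We write $U=(\upsilon,u)$, $p^W=p^w(hD_u,u)$, and $\#$ for the formal Moyal product in $U$. From now on, $\Sch$ is the Schwartz class of the half-plane $\{(z,T):T\geq0\}$. A symbol $J\in C_c^\infty(\R^2,\Sch)$ defines a uniformly bounded operator $J^W:L^2(\R_u)\to\Sch\big(L^2(\R_u)\big)$.

Let $c(y,t)$ be bounded with all its derivatives. Multiplication by $c(y,\hbar T)$ is the Weyl quantization of $c(\upsilon-\hbar\zeta,u+\hbar z,\hbar T)$, where $\zeta$ is dual to $z$. Taylor's formula gives
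\begin{equation}\label{eq.Taylor}
c(y,\hbar T)J^W=\sum_{|\iota|<N}\frac{\hbar^{|\iota|}}{\iota!}\big(\partial^\iota c(\cdot,0)\big)^W(-D_z,z,T)^\iota J^W+\OO(\hbar^N)\,,
\end{equation}
with symmetrically ordered monomials. Indeed, the remainder is $\hbar^N$ times a finite sum of operators with bounded symbols, composed with monomials in $(z,D_z,T)$ and with $J^W$. The Calder\'on--Vaillancourt theorem bounds it, and the bound persists after applying any monomial in $(z,D_z,T,D_T)$.

Consequently, on operators $J^W$ with $J$ supported in $\mathcal D$, the operator $\mathcal H$ acts to all orders by $J\mapsto H\#J$. Here $H=\sum\hbar^jH_j(U)$, and each $H_j(U)$ is a differential operator in $(z,T)$ with polynomial coefficients, smooth in $U\in\mathcal D$. In the same way, $\varpi$ acts by a formal symbol $\varpi=1+\OO(\hbar)$. The principal symbol of $\mathcal H$ is
\[
H_0(U)=D_T^2+(\Pi(\mathsf e_1)-bT)^2+\Pi(\mathsf e_2)^2\,,\qquad\Pi(\mathsf e)=\mathsf e^1(U)z+\mathsf e^2(U)D_z\,.
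\]

\begin{lemma}\label{lem.H0}
For $U\in\mathcal D$, the lowest eigenvalue of the Neumann realization of $H_0(U)$ is $\beta(U)$. It is simple, and the rest of the spectrum lies above $E''$. There is a normalized ground state $J_0\in C^\infty(\mathcal D,\Sch)$. If $F\in C^\infty(\mathcal D,\Sch)$ is orthogonal to $J_0$ at each point, then $(H_0-\beta)J=F$ has a solution $J\in C^\infty(\mathcal D,\Sch)$ satisfying the Neumann condition.
\end{lemma}

\begin{proof}
Choose the sign of $\mathsf e_2$ so that $[\Pi(\mathsf e_1),\Pi(\mathsf e_2)]=i|B_n|$. Since $\mathcal D$ is simply connected, there is a smooth family of metaplectic operators in $z$ that conjugates $H_0$ to
\[
D_T^2+(B_n/b)^2D_z^2+b^2(z-T)^2\,.
\]
Such a family acts smoothly on $\Sch$. After dilations, this operator is $\|\B\|\mathcal L_\theta$, which gives the spectral statements. Its form domain is independent of $U$, so the ground state and the reduced resolvent are smooth in $U$ in the $L^2$ sense.

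As $\beta$ lies below the essential spectrum, Agmon estimates with polynomial weights and elliptic regularity show that an $L^2$ solution of $(H_0-\beta)J=F\in\Sch$ belongs to $\Sch$, with locally uniform bounds (compare \cite[Section 2.1]{R10}). Differentiating the equation and arguing by induction bounds every $U$-derivative in $\Sch$.
\end{proof}

\subsection{The effective operator}

\begin{lemma}\label{lem.inter}
There are formal symbols $J=\sum\hbar^jJ_j$ and $p=\sum\hbar^jp_j$ on $\mathcal D$, with $J_j\in C^\infty(\mathcal D,\Sch)$ satisfying the Neumann condition, $p_j$ real and $p_0=\beta$, such that
\[
H\#J=J\#p\,,\qquad J^*\#\varpi\#J=1\,.
\]
\end{lemma}

\begin{proof}
At order $j$, the first equation reads $(H_0-\beta)J_j=p_jJ_0+F_j$, where $F_j$ depends only on earlier terms. Take $p_j=-\langle F_j,J_0\rangle$ and apply Lemma \ref{lem.H0}. The scalar symbol $\mathsf n=J^*\#\varpi\#J=1+\OO(\hbar)$ is real, so it has real square roots $\mathsf n^{\pm1/2}$ for the product $\#$. Replace $J$ by $J\#\mathsf n^{-1/2}$ and $p$ by $\mathsf n^{1/2}\#p\#\mathsf n^{-1/2}$. Both equations now hold, and $p=J^*\#\varpi\#H\#J$. This symbol is real, because $\mathcal H$ is symmetric for the weight $\varpi$ on functions satisfying the Neumann condition.
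\end{proof}

Choose real $\chi_0,\chi\in C_c^\infty(\mathcal D)$ with $\chi_0=1$ near $\mathcal K$ and $\chi=1$ near $\operatorname{supp}\chi_0$. Let $\mathcal D_0\subset\mathcal D$ be a closed disc centered at $0$ and containing $\operatorname{supp}\chi$. Keep $f_0$ unchanged on the interval corresponding to $\mathcal D_0$, and extend it to a smooth non-decreasing function on $[0,\infty)$ which is eventually constant. Let $I=|U|^2/2$, and let $P$ be the Weyl quantization of a real Borel sum of
\[
f_0(I)+\sum_{j\geq1}\hbar^j\chi p_j\,.
\]
The operator $P$ is bounded and selfadjoint on $L^2(\R)$. We denote its min-max values by $\lambda_n(P)$.

\begin{proposition}\label{prop.BS}
There are real functions $f_j\in C_c^\infty([0,\infty))$, $j\geq1$, such that, for every $N$,
\[
\lambda_n(P)=\sum_{j<N}\hbar^jf_j\big((n-\tfrac12)h\big)+\OO(\hbar^N)\,,\quad\text{uniformly for }nh\leq\mathcal I(E)\,.
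\]
\end{proposition}

\begin{proof}
Consider a real symbol $\mathsf q\sim f_0(I)+\sum_{k\geq1}\hbar^k\mathsf q_k$, with all $\mathsf q_k$ supported in $\mathcal D_0$. Suppose that $\mathsf q_k$ is radial for $k<j$, and let $\bar{\mathsf q}_j$ be the angular mean of $\mathsf q_j$. The Hamiltonian field of $f_0(I)$ is $\pm f_0'(I)\partial_\vartheta$, where $\vartheta$ is the polar angle. So the equation $\{\mathsf s,f_0(I)\}=\bar{\mathsf q}_j-\mathsf q_j$ has the smooth real solution
\[
\mathsf s=\pm\frac1{2\pi f_0'(I)}\int_0^{2\pi}\vartheta\,(\mathsf q_j-\bar{\mathsf q}_j)\circ\mathrm{Rot}_\vartheta\,\dd\vartheta\,,
\]
which is supported in $\mathcal D_0$.

Conjugate $\mathsf q^W$ by the unitary operator $\exp(i\hbar^{j-2}\mathsf s^W)$. Each commutator with $\hbar^{j-2}\mathsf s^W$ gains a factor $\hbar^j$. Taylor's formula with integral remainder thus shows that, modulo $\OO(\hbar^\infty)$ in operator norm, the result is the quantization of a symbol of the same type. Its terms of order less than $j$ are unchanged, and its term of order $j$ is $\bar{\mathsf q}_j$. After $N-1$ steps, $P$ is unitarily equivalent, modulo $\OO(\hbar^N)$, to an operator with radial symbol.

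By Whitney's theorem, smooth radial functions are smooth functions of $I$. If $f$ is smooth and eventually constant, the functional calculus \cite{HRo83} shows that $f(I^W)$ has a Weyl symbol $f(I)+\sum_{k\geq1}h^kf^{[k]}(I)$, with compactly supported $f^{[k]}$. These terms are radial by rotation invariance. Inverting this triangular relation, we find that $P$ is unitarily equivalent to $F_N(I^W)+\OO(\hbar^N)$, with $F_N=\sum_{j<N}\hbar^jf_j$.

The eigenvalues of $I^W$ are $(n-\frac12)h$. For small $h$, the function $F_N$ is increasing on $[0,\mathcal I(E')]$ and is at least $E'-\OO(\hbar)$ beyond this interval. The min-max principle concludes the proof.
\end{proof}

\subsection{Spectral consequences}
Take a Borel sum of $\chi J$ that satisfies the Neumann condition. Let $\chi_1(y,t)$ be a cutoff supported in the chart and equal to $1$ near $\operatorname{supp}\chi\times\{0\}$. Returning to the original variables, we define the uniformly bounded operator
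\[
\J=\chi_1(\chi J)^W:L^2(\R)\to L^2(\Omega)\,,
\]
whose range lies in $\mathrm{Dom}\,\Lh$. By \eqref{eq.Taylor}, the cutoff $\chi_1$ only produces errors $\OO(h^\infty)$. The operator $\mathbf R=h^{-1}\Lh\J-\J P$ is uniformly bounded, and its range consists of functions supported in $\operatorname{supp}\chi_1$. By Lemma \ref{lem.inter}, the formal symbols of $\mathbf R$ and $\J^*\J-1$ vanish near $\operatorname{supp}\chi_0$. Hence
\begin{equation}\label{eq.negl}
\|\mathbf R\chi_0^W\|+\|\chi_0(y)\mathbf R\|+\|(\J^*\J-1)\chi_0^W\|=\OO(h^\infty)\,.
\end{equation}
Moreover, $f_0(I)\geq E'+c$ on the support of $1-\chi_0$. By ellipticity, if $\Lambda\leq E'$, $\|g\|=\OO(1)$ and $(P-\Lambda)g=\OO(h^\infty)$, then $(1-\chi_0^W)g=\OO(h^\infty)$. For such $g$, \eqref{eq.negl} gives
\begin{equation}\label{eq.transfer}
(h^{-1}\Lh-\Lambda)\J g=\OO(h^\infty)\,,\qquad\J^*\J g=g+\OO(h^\infty)\,.
\end{equation}
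The next lemma will show that $\J$ captures all the low-energy states.

\begin{lemma}\label{lem.complete}
Uniformly for $\psi\in H^1(\Omega)$,
\[
h^{-1}\mathcal Q_h(\psi)+E'\|\J^*\psi\|^2\geq(E'-o(1))\|\psi\|^2\,.
\]
\end{lemma}

\begin{proof}
Fix a large $R$. Below, $C$ is independent of $R$, and $o(1)$ refers to $h\to0$ with $R$ fixed. Take a partition $\vartheta_0^2+\vartheta_1^2=1$ in the variable $T=t/\hbar$, with $\vartheta_0=1$ for $T\leq R$, $\vartheta_0=0$ for $T\geq2R$, and $|\vartheta_i'|\leq C/R$. Take also a finite partition $\sum\theta_k^2=1$ on $\partial\Omega$, independent of $h$, whose supports have diameter at most $R^{-2}$. We split $\psi$ into $\vartheta_1\psi$ and the functions $\psi_k=\theta_k\vartheta_0\psi$. The IMS error for $h^{-1}\mathcal Q_h$ is at most $(CR^{-2}+o(1))\|\psi\|^2$.

By \eqref{eq.lb0}, the function $\vartheta_1\psi$ has energy at least $(E'-o(1))\|\vartheta_1\psi\|^2$. By \eqref{eq.lb}, the same bound holds for $\psi_k$ if $\operatorname{supp}\theta_k$ does not meet $\mathcal K$.

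For each remaining index $k$, pick $y_k\in\mathcal K\cap\operatorname{supp}\theta_k$, and let $\phi_k$ correspond to $\psi_k$. On its support, $T|\alpha(y)-\alpha(y_k)|\leq C/R$. Freezing the coefficients at $y_k$ and using Lemma \ref{lem.H0}, we get
\begin{align*}
h^{-1}\mathcal Q_h(\psi_k)&\geq(1-C/R)\langle H_0(y_k)\phi_k,\phi_k\rangle-(C/R)\|\phi_k\|^2\\
&\geq(E'-C/R)\|\psi_k\|^2-E'\big\|\langle\phi_k,J_0(y_k)\rangle_{L^2(\dd z\dd T)}\big\|^2_{L^2(\dd u)}
\end{align*}
for small $h$, where $\langle H_0\cdot,\cdot\rangle$ denotes the quadratic form.

Let $\phi$ correspond to $\chi_1\psi$. By \eqref{eq.Taylor}, up to errors $o(1)\|\psi\|$,
\[
\langle\phi_k,J_0(y_k)\rangle_{L^2(\dd z\dd T)}=\big((\theta_k\vartheta_0J_0(y_k))^W\big)^*\phi\,,\qquad\theta_k^W\J^*\psi=\big((\theta_kJ_0)^W\big)^*\phi\,.
\]
The vector-valued symbol $\big(\theta_k(U)(\vartheta_0J_0(y_k)-J_0(U))\big)_k$ has norm at most $C/R$ at each point. Its quantization therefore has norm at most $C/R+o(1)$. Since also $\sum_k(\theta_k^W)^2\leq1+o(1)$, we obtain
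\[
\sum_k\big\|\langle\phi_k,J_0(y_k)\rangle_{L^2(\dd z\dd T)}\big\|^2\leq\|\J^*\psi\|^2+(C/R+o(1))\|\psi\|^2\,.
\]
Add up all the contributions, let $h\to0$, and then let $R\to\infty$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.BS}}
Let $nh\leq\mathcal I(E)$. All the estimates below are uniform in $n$. Since $n=\OO(h^{-1})$, errors $\OO(h^\infty)$ on $n$ individual vectors remain $\OO(h^\infty)$ on their span.

By Proposition \ref{prop.BS}, $\lambda_n(P)\leq E+o(1)$, which lies below the essential spectrum of $P$. Apply \eqref{eq.transfer} to the first $n$ orthonormal eigenfunctions of $P$. The min-max principle gives
\[
h^{-1}\lambda_n(h)\leq\lambda_n(P)+\OO(h^\infty)\,.
\]

Conversely, let $\psi$ be a normalized eigenfunction of $\Lh$ with eigenvalue $h\Lambda\leq\lambda_n(h)$, so that $\Lambda\leq E+o(1)$. Set $g=\J^*\psi$. By \eqref{eq.Agmon} and \eqref{eq.negl},
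\[
(\Lambda-P)g=\mathbf R^*\psi=\OO(h^\infty)\,.
\]
By \eqref{eq.transfer}, the function $\psi^\perp=\psi-\J g$ satisfies
\[
(h^{-1}\Lh-\Lambda)\psi^\perp=\OO(h^\infty)\,,\qquad\J^*\psi^\perp=\OO(h^\infty)\,.
\]
Lemma \ref{lem.complete} then gives $(E'-E-o(1))\|\psi^\perp\|^2=\OO(h^\infty)$, that is, $\J\J^*\psi=\psi+\OO(h^\infty)$. So $\J^*$ maps the first $n$ orthonormal eigenfunctions of $\Lh$ to quasimodes of $P$ that are orthonormal modulo $\OO(h^\infty)$. The min-max principle gives
\[
\lambda_n(P)\leq h^{-1}\lambda_n(h)+\OO(h^\infty)\,.
\]
Thus $\lambda_n(h)=h\lambda_n(P)+\OO(h^\infty)$. Together with Proposition \ref{prop.BS}, this proves Theorem \ref{thm.BS}, and hence Theorem \ref{thm.main}(i). \qed

\end{document}
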